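\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dw}{\dot W}
\newcommand{\cn}{\mathcal N}
\newcommand{\cl}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\fs}{\mathfrak s}
\newcommand{\se}{\mathsf e}
\newcommand{\sq}{\mathsf q}
\newcommand{\hd}{\hat\delta}
\newcommand{\1}{\mathbf 1}
\newcommand{\nn}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The exact range for the fractional parabolic Anderson model]{The exact range of Hurst indexes for the fractional $K$-rough path and the renormalized parabolic Anderson model}
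\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition on the Hurst indexes of a space-time or spatial fractional noise, in any dimension $d$, for the convergence of the renormalized $K$-rough paths above it. The same condition is necessary and sufficient for the parabolic Anderson model on $\R^d$ to have a nonzero renormalized Stratonovich solution. When $d=1$ it reads $2H_0+H_1>\frac54$. When all indexes are at least $\frac12$ it is the subcriticality condition $2H_0+H_1+\dots+H_d>d$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine exactly when the parabolic Anderson model
\begin{equation}\label{pam}
\partial_tu=\tfrac12\Delta u+u\,\dw,\qquad t>0,\ x\in\R^d,\qquad u_0=\psi,
\end{equation}
has a renormalized Stratonovich solution. Here $\dw=\partial_t\partial_{x_1}\cdots\partial_{x_d}W$, where $W$ is a fractional Brownian sheet with Hurst index $H_0\in(0,1]$ in time and $H_1,\dots,H_d\in(0,1)$ in space. The value $H_0=1$ stands for a noise that does not depend on time. We label the coordinates so that $H_1=\min_{1\le i\le d}H_i$, and we set $H=H_1+\dots+H_d$.

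To state the problem, let $\dw^\ep$ be a mollification of $\dw$ at scale $\ep$, and consider the classical equation
\begin{equation}\label{pam-ep}
\partial_tu^\ep=\tfrac12\Delta u^\ep+(\dw^\ep-c_\ep)\,u^\ep,\qquad u^\ep_0=\psi .
\end{equation}
We ask whether the constants $c_\ep$ can be chosen so that $u^\ep$ converges locally uniformly to a nonzero limit. The answer involves two numbers:
\begin{equation}\label{theta-nu}
\theta=\frac{2H_0+H-d}{2},\qquad
\nu=2\Big(\frac34-H_0\Big)_++\Big(\frac34-H_1\Big)+\sum_{i=2}^d\Big(\frac34-H_i\Big)_+-1 .
\end{equation}
Note that the term containing $H_1$ carries no positive part.

\smallskip

For $\theta>\frac12$, Young integration applies and no counterterm is needed (see \cite{HHNT,De16}). Chen, Deya, Ouyang and Tindel \cite{CDOT} constructed a $K$-rough path above $\dw$ for $\frac14<\theta\le\frac12$. Combining it with the theory of Hairer and Labb\'e \cite{HL}, they solved \eqref{pam} for $\frac13<\theta\le\frac12$. In dimension one, Deya had reached $\theta>\frac14$ for a nonlinear equation with a perturbation localized in space \cite{De17}. He recently treated \eqref{pam} on the whole line for $\frac14<\theta<\frac12$, $H_0>\frac12$, $H_1\ge\frac12$ and $\psi=1$, with convergence of all moments \cite{De26}.

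Smaller values of $\theta$ have been reached for particular or isotropic noises. Examples are the white noises with $\theta=\frac14$ in \cite{HL}, and Hoshino's work \cite{Ho} on the periodic KPZ equation, which corresponds to $d=1$, $H_0=\frac12$, $\frac14<H_1\le\frac12$. The general convergence theorems for renormalized models cover only a part of the fractional family. Those of \cite{ChH,CF} concern covariances that are singular at the origin only, whereas the covariance of $\dw$ is in general singular along the coordinate hyperplanes. Those of \cite{LOTT,HS,BH} assume a spectral gap inequality in a Sobolev norm with a single index. For the index dictated by scaling, this inequality fails as soon as one Hurst index lies in $(\frac12,1)$.

It is well understood that a divergent variance can obstruct renormalization inside the subcritical regime $\theta>0$. With a vanishing coupling constant, limits beyond that obstruction were found in \cite{Ha24,GT,GH}. For the Skorohod version of \eqref{pam} with $H_0>\frac12$, Z.-Q. Chen and Hu \cite{CH} derived the necessary condition $2H_0+H>\frac{3d+2}4$ from the second chaos.

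\smallskip

We prove that the condition
\begin{equation}\label{C}
\theta>0\quad\text{and}\quad\nu<0\tag{C}
\end{equation}
is the exact one, both for the $K$-rough path (Theorem \ref{th:krp}) and for the equation (Theorems \ref{th:sol} and \ref{th:nec}). It allows arbitrarily small $\theta$ in high dimension, and it includes some noises with $H_0\le\frac14$. When \eqref{C} fails, zero is the only possible locally uniform limit of $u^\ep$, whatever the constants $c_\ep$.

\smallskip

Our construction of the solution does not use regularity structures. We expand the propagator of \eqref{pam-ep} in powers of the noise. The terms satisfy Chen's relation, so finitely many of them control the whole series, by the argument behind Lyons' extension theorem \cite{Ly} and the sewing lemma \cite{Gu}. This operator-valued point of view goes back to Gubinelli and Tindel \cite{GTi}; see also \cite{SLO}. As in \cite{HL}, we absorb the growth of the noise by exponential weights.

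The first terms are estimated by a sewing lemma in which stationarity supplies the cancellations that L\^e's stochastic sewing lemma \cite{Le} draws from martingales. The counterterms are only needed for expectations, a principle familiar from \cite{Du,LOTT}. To reach the exact threshold we also use the fact that adding a function of time to the potential multiplies the propagator by a scalar. The proof of necessity works at the weak coupling scale of \cite{Ha24,GT,GH}.

\smallskip

Section \ref{sec:frame} sets up the notation, and Section \ref{sec:main} states the results. The three theorems are proved in Sections \ref{sec:krp}, \ref{sec:sol} and \ref{sec:nec}. Two computations are deferred to the appendix.

\section{Framework of the analysis}\label{sec:frame}

\subsection{General notation}

Points are written $z=(t,x)$ and frequencies $k=(\lambda,\xi)=(k_0,\dots,k_d)$, with $\hat f(k)=\int e^{-ik\cdot z}f(z)\,dz$. We set $\fs_0=2$, $\fs_1=\dots=\fs_d=1$, and
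\[
\delta\odot k=(\delta^2\lambda,\delta\xi),\qquad \|k\|=\max_i|k_i|^{1/\fs_i},\qquad\langle k\rangle=1+\|k\| .
\]
The same notation is used for $z$. We write $\cl=\partial_t-\frac12\Delta$ and $\omega(k)=i\lambda+\frac12|\xi|^2$. The heat kernel is $p_t$ and the heat semigroup is $P_t$. Sums over $L$ or $R$ run over $1,2,4,\dots$

The noise is the centered Gaussian field with
\[
\E[\dw(f)\dw(g)]=\int\hat f\,\overline{\hat g}\,d\cn,\qquad \cn(dk)=c\prod_{i=0}^d|k_i|^{1-2H_i}\,dk,
\]
where $c>0$ is a normalizing constant. If $H_0=1$, the factor $|\lambda|^{1-2H_0}d\lambda$ is replaced by the Dirac mass at $0$. In that case the variable $\lambda$ is to be erased from all spectral computations; no other change is needed. We have
\begin{equation}\label{scaling}
\cn(\delta\odot A)=\delta^{4-4\theta}\cn(A),\qquad \delta^2\dw(\delta\odot\cdot)\overset{\rm law}=\delta^{2\theta}\dw .
\end{equation}

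A \emph{mollifier} is a real Schwartz function $\rho$ on $\R^{d+1}$ with $\int\rho=1$ and $\rho(t,-x)=\rho(t,x)$. For $0<\ep\le1$ we define $\rho_\ep$ by $\hat\rho_\ep(k)=\hat\rho(\ep\odot k)$, and we set $\dw^\ep=\rho_\ep*\dw$. This field is smooth, and it grows more slowly than any power of $|z|$, as do its derivatives. For bounded $\psi$, the solution of \eqref{pam-ep} is the one given by the Feynman--Kac formula.

We use standard facts on Wiener chaos: the product formula, Stroock's formula and the equivalence of moments \cite{Nu}. We also use the Carbery--Wright inequality \cite[Theorem 8]{CW}: if $Q\neq0$ belongs to the sum of the chaoses of order $0$, $1$ and $2$, then
\begin{equation}\label{cw}
\PP\big(|Q|\le\eta\|Q\|_{L^2}\big)\le C\eta^{1/2}\qquad(\eta>0).
\end{equation}

\subsection{Weighted topologies and $K$-rough paths}

We recall the setting of \cite[Section 2]{CDOT}, with weights $w(x)=(1+|x|)^\kappa$, $\kappa>0$. Let $\varphi$ range over the functions supported in $\{\|z\|\le1\}$ with $C^{2(d+1)}$ norm at most $1$. Set $\varphi^\delta_z=\delta^{-d-2}\varphi(\delta^{-1}\odot(\cdot-z))$. For $\alpha<0$ and a family of distributions $(\zeta_z)$, let
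\[
\|\zeta\|_{\alpha;T,w}=\sup_{|t|\le T,\,x\in\R^d}\ \sup_{\varphi,\ \delta\le1}\frac{|\langle\zeta_z,\varphi_z^\delta\rangle|}{\delta^\alpha w(x)} .
\]
A single distribution is viewed as a constant family.

Let $K$ be a localized heat kernel in the sense of \cite[Definition 2.6]{CDOT}. It is integrable and compactly supported, and it differs from the heat kernel by a smooth function. Hence $\cl K=\delta_0-S$ with $S\in C_c^\infty$, and
\begin{equation}\label{Khat}
\hat K=(1-\hat S)/\omega,\qquad|\hat K(k)|\lesssim\langle k\rangle^{-2}.
\end{equation}
An \emph{$(\alpha,K)$-rough path} is a pair $(\chi,\chi^{\bf2})$ such that $\|\chi\|_{\alpha;T,w}$ and $\|\chi^{\bf2}\|_{2\alpha+2;T,w}$ are finite for all $T$, and
\begin{equation}\label{kchen}
\chi^{\bf2}_z-\chi^{\bf2}_{z'}=\big(K*\chi(z')-K*\chi(z)\big)\,\chi .
\end{equation}
These seminorms make the set of such pairs a complete metric space \cite[Lemma 2.8]{CDOT}. The canonical lift of $\dw^\ep$ is
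\[
\mathbf W^{{\bf2},\ep}_z=\big(K*\dw^\ep-K*\dw^\ep(z)\big)\,\dw^\ep .
\]

Two standard facts will be needed.

\smallskip\noindent
(F1) For $-2<\alpha<-1$, the map $\chi\mapsto K*\chi$ is continuous from the seminorms $\|\cdot\|_{\alpha;T,w}$ to the parabolic H\"older space of exponent $\alpha+2$ with weight $w$, locally in time \cite[Remark 2.12]{CDOT}.

\smallskip\noindent
(F2) Let $\zeta$ be a centered stationary random distribution in a fixed chaos. Suppose that its spectral measure gives mass at most $a^2\Lambda^{2\varsigma}$ to $\{\|k\|\le\Lambda\}$ for all $\Lambda\ge1$, where $0<\varsigma<2$. Then $\E\|\zeta\|_{\alpha;T,w}\lesssim a$ for all $\alpha<-\varsigma$, $T$ and $w$. Indeed $|\hat\varphi(k)|\lesssim\langle k\rangle^{-4}$ gives $\E\langle\zeta,\varphi_z^\delta\rangle^2\lesssim a^2\delta^{-2\varsigma}$, and one applies the Kolmogorov argument of \cite[Lemma 4.2 and Section 4.4]{CDOT}.

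\subsection{The size of the second chaos}

For $R\ge1$ and $0\le i\le d$, let $\phi_i(R)=\sum_{1\le n\le R}n^{2-4H_i}$. Define functions $D$, $\Gamma$ and $\sigma$ on $[1,\infty)$ by
\begin{equation}\label{D}
D(R^2)^2=R^{-4}\sum_{j=1}^dR^{3-4H_j}\prod_{0\le i\le d,\ i\ne j}\phi_i(R^{\fs_i}),
\end{equation}
\[
\Gamma(L)=L^\theta+L^{2\theta}D(L),\qquad\sigma(L)^2=1+\int_1^LD(L')^2\,\frac{dL'}{L'} .
\]
We have $\phi_i(R)\asymp R^{(3-4H_i)_+}$, with an extra factor $\log2R$ if $H_i=\frac34$. The term $j=1$ therefore dominates in \eqref{D}. Up to constants and nonnegative powers of $\log2L$, it follows that $D(L)$ behaves like $L^\nu$, that $\sigma(L)$ behaves like $L^{\nu_+}$, and that $\Gamma(L)$ behaves like $L^{\theta_*}$, where
\[
\theta_*=\max(\theta,2\theta+\nu).
\]
Moreover $\sigma(L)\to\infty$ if $\nu\ge0$. A direct computation gives
\begin{equation}\label{34}
2\theta+\nu=\tfrac34-2\min(1-H_0,\tfrac14)-\sum_{i\ge2}\min(1-H_i,\tfrac14)\le\tfrac34 .
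\end{equation}

For $n\in\Z^{d+1}$ let $Q_n=n+[-\frac12,\frac12]^{d+1}$, and let $\mu_\delta(dk)=|\xi|^2\langle k\rangle^{2\delta-4}\cn(dk)$. The next lemma, proved in Section \ref{app:series}, explains the role of $\nu$.

\begin{lemma}\label{lem:series}
\emph{(i)} If $\nu<0$, then $\sum_n\mu_\delta(Q_n)^2<\infty$ for all small $\delta>0$.

\noindent\emph{(ii)} Let $\nu\ge0$ and $R_0\ge1$. Suppose that $|f_\ep(k,k')|\gtrsim|\xi|^2\langle k\rangle^{-4}$ whenever $\|k+k'\|\le1$, $|\xi|\ge R_0$ and $\|k\|\le(R_0\ep)^{-1}$. Then $\|f_\ep\|_{L^2(\cn^{\otimes2})}\gtrsim\sigma(\ep^{-2})$ for small $\ep$.
\end{lemma}

\section{Main results}\label{sec:main}

Let $b$ be a Brownian motion in $\R^d$, started at $0$ and independent of $\dw$. Write $\mathbf E$ for the expectation over $b$. Our counterterms are the Taylor coefficients $c_{n,\ep}$ defined by
\begin{equation}\label{cn}
\log\E\,\mathbf E\exp\Big(g\int_0^1\dw^\ep(1-s,b_s)\,ds\Big)=\sum_{n\ge2}c_{n,\ep}\,g^n .
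\end{equation}
They vanish for odd $n$. The first one is
\begin{equation}\label{c2}
c_{2,\ep}=\int|\hat\rho_\ep|^2\,\mathrm{Re}\,\frac{\omega-1+e^{-\omega}}{\omega^2}\,d\cn .
\end{equation}

\subsection{The $K$-rough path}

\begin{theorem}\label{th:krp}
Assume that $2H_0+H\le d+1$, that is $\theta\le\frac12$.

\noindent\emph{(i)} If \eqref{C} holds, then for every $\alpha<2H_0+H-(d+2)$ and every weight $w$, the pair $(\dw^\ep,\mathbf W^{{\bf2},\ep}-c_{2,\ep})$ converges almost surely, along $\ep=2^{-n}$, to an $(\alpha,K)$-rough path.

\noindent\emph{(ii)} If \eqref{C} fails, then $\|\mathbf W^{{\bf2},\ep_n}-c_n\|_{2\alpha+2;1,w}$ is not bounded in probability, whatever $\alpha$, $w$, the sequence $\ep_n\to0$ and the real constants $c_n$.
\end{theorem}

\subsection{The parabolic Anderson model}

\begin{theorem}\label{th:sol}
Assume \eqref{C}, and let $u^\ep$ solve \eqref{pam-ep} with $c_\ep=\sum_{2\le n\le1/\theta}c_{n,\ep}$. There is a random linear map $\psi\mapsto u$ from $L^\infty(\R^d)$ to $C((0,\infty)\times\R^d)$, which does not depend on the mollifier, such that for all $T,a>0$,
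\[
\sup_{\|\psi\|_\infty\le1}\ \sup_{0<t\le T,\ x\in\R^d}e^{-a|x|}\,|u^\ep_t(x)-u_t(x)|\longrightarrow0\qquad(\ep\to0).
\]
The convergence holds in probability, and almost surely along $\ep=2^{-n}$. For each $\gamma<\theta$ there is an almost surely finite $C$ such that
\[
|u_t(x)-P_t\psi(x)|\le C\,t^\gamma e^{a|x|}\|\psi\|_\infty\qquad(0<t\le T).
\]
In particular $u\not\equiv0$ if $\psi\neq0$.
\end{theorem}

The converse is local. It therefore holds for all initial and boundary conditions.

\begin{theorem}\label{th:nec}
Assume that \eqref{C} fails. Let $\ep_n\to0$, let $c_n$ be any real constants, and let $u_n$ be random classical solutions of $\cl u_n=(\dw^{\ep_n}-c_n)u_n$ in an open set $\mathcal O\subset\R^{d+1}$. If $(u_n)$ is tight for the topology of locally uniform convergence on $\mathcal O$, then $u_n\to0$ in probability.
\end{theorem}

\begin{remark}
Condition \eqref{C} takes the following forms.
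\begin{center}
\begin{tabular}{l|l}
Noise & Condition \eqref{C}\\ \hline
$d=1$ & $2H_0+H_1>\frac54$\\
$H_0,\dots,H_d\ge\frac12$ & $2H_0+H>d$\\
$H_0=\frac12$ & $H>d-1$ and $H_1>\frac14$\\
$H_0=1$, $d=2$ & $H_1+H_2>\frac12$\\
$H_0=1$, $d\ge2$, $H_1,\dots,H_d\le\frac34$ & $H>\max(d-2,\frac{3d}4-1)$
\end{tabular}
\end{center}
The range $\theta>\frac14$ of \cite[Theorems 3.3 and 3.9]{CDOT} is strictly contained in \eqref{C}. Indeed \eqref{34} gives $2\theta+\nu\le\frac12$, unless all indexes other than $H_1$ exceed $\frac34$, and in that case $\nu=-\frac14-H_1$.
\end{remark}

\begin{remark}
The counterterm of \cite{CDOT} is $\int|\hat\rho_\ep|^2\omega^{-1}d\cn$, with the low frequencies removed when $\theta=\frac12$. By \eqref{c2} it differs from $c_{2,\ep}$ by a convergent quantity. So for $\frac13<\theta\le\frac12$, our solution and theirs agree up to a deterministic factor $e^{Ct}$.
\end{remark}

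\begin{remark}
For $H_0=\frac12$ and $d\ge2$, the criterion stated for It\^o solutions in the arXiv version of \cite[Theorem 1.1]{CH} is $H>d-1$ alone. The requirement $H_1>\frac14$ cannot be omitted there either. For $\psi=1$, the second chaos of the It\^o solution has squared norm proportional to
\[
\int_{0<r<s<t}\prod_{i=1}^d\Big(\iint e^{-(t-s)(\xi_i+\xi_i')^2-(s-r)\xi_i^2}|\xi_i\xi_i'|^{1-2H_i}d\xi_i\,d\xi_i'\Big)\,dr\,ds .
\]
If $H_1\le\frac14$, the first factor is $\gtrsim(s-r)^{2H_1-3/2}$ and the others are bounded below, so the integral diverges.
\end{remark}

\begin{remark}
Theorem \ref{th:nec} concerns continuous limits at a fixed coupling constant. It does not exclude measure-valued limits at $\theta=0$, in the spirit of \cite{MT}, nor weak coupling limits as in \cite{Ha24,GT,GH}.
\end{remark}

\section{Proof of Theorem \ref{th:krp}}\label{sec:krp}

Let $Y^\ep=K*\dw^\ep$ and $I_z=Y^\ep-Y^\ep(z)$. Since $\dw^\ep=\cl Y^\ep+S*\dw^\ep$, the chain rule gives
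\begin{equation}\label{ibp}
\mathbf W^{{\bf2},\ep}_z=\tfrac12\cl(I_z^2)+I_z\,(S*\dw^\ep)+\tfrac12|\nabla Y^\ep|^2 .
\end{equation}
For $\ep'\le\ep$ and $0<\delta\le1$ we shall use the bound
\begin{equation}\label{rhodiff}
|\hat\rho_\ep(k)-\hat\rho_{\ep'}(k)|\lesssim\ep^\delta\langle k\rangle^\delta .
\end{equation}

\subsection{The first component}\label{sec:first}

Assume $0<\theta\le\frac12$. We may take $-2<\alpha<2\theta-2$, since the seminorms increase with $\alpha$. By \eqref{scaling} and \eqref{rhodiff}, fact (F2) applies to $\dw^\ep-\dw^{\ep'}$ with $a\asymp\ep^\delta$ and $\varsigma=2-2\theta+\delta$, for small $\delta$. Hence $\dw^\ep$ converges in each $\|\cdot\|_{\alpha;T,w^{1/2}}$, in probability and almost surely along $2^{-n}$.

By (F1), $Y^\ep$ then converges in the H\"older space of exponent $\alpha+2$ with weight $w^{1/2}$. Also $S*\dw^\ep$ converges uniformly with the same weight. Moving $\cl$ onto $\varphi_z^\delta$ costs a factor $\delta^{-2}$, and $I_z^2$ is of order $\delta^{2\alpha+4}w(x)$ on the support of $\varphi_z^\delta$. So the first two terms of \eqref{ibp} converge in each $\|\cdot\|_{2\alpha+2;T,w}$.

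\subsection{The second component}

Assume \eqref{C}. By \eqref{Khat},
\[
\tfrac12\E|\nabla Y^\ep|^2=\int|\hat\rho_\ep|^2\,|1-\hat S|^2\,\mathrm{Re}(\omega^{-1})\,d\cn .
\]
The factors multiplying $|\hat\rho_\ep|^2$ here and in \eqref{c2} are bounded, and they differ by $O(\langle k\rangle^{-4})$. This is $\cn$-integrable because $\theta>0$. Thus $\frac12\E|\nabla Y^\ep|^2-c_{2,\ep}$ converges.

It remains to treat $\zeta^\ep=|\nabla Y^\ep|^2-\E|\nabla Y^\ep|^2$. By Wick's formula, \eqref{Khat} and \eqref{rhodiff}, the spectral measure of $\zeta^\ep-\zeta^{\ep'}$ is at most $C\ep^{2\delta}\mu_\delta*\mu_\delta$. For $\Lambda\ge1$ and all $n$,
\[
\mu_\delta(\Lambda\odot Q_n)\lesssim\Lambda^{2-4\theta+2\delta}\mu_\delta(Q_n).
\]
For $n\ne0$ this follows from \eqref{scaling}. For $n=0$ one sums over dyadic shells, using $2-4\theta+2\delta>0$.

If $\|k+k'\|\le\Lambda$, then $k$ and $-k'$ lie in neighbouring boxes $\Lambda\odot Q_n$. The Cauchy--Schwarz inequality and Lemma \ref{lem:series}(i) therefore give
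\[
\mu_\delta*\mu_\delta(\|k\|\le\Lambda)\lesssim\sum_n\mu_\delta(\Lambda\odot Q_n)^2\lesssim\Lambda^{2(2-4\theta+2\delta)} .
\]
For small $\delta$, (F2) yields $\E\|\zeta^\ep-\zeta^{\ep'}\|_{2\alpha+2;T,w}\lesssim\ep^\delta$. This is summable along $2^{-n}$, and (i) follows by completeness.

\subsection{Necessity}

Fix a smooth $\varphi\ge0$ with integral $1$ and small support, so that $|\hat\varphi|\ge\frac12$ on $\{\|k\|\le1\}$. We write $\ep=\ep_n$.

Suppose first that $\theta>0$ and $\nu\ge0$. Test \eqref{ibp} at $z=0$ against $\varphi$. By Section \ref{sec:first}, the first two terms are bounded in probability. The kernel of $\langle\zeta^\ep,\varphi\rangle$ has modulus
\[
\big|\hat\varphi(k+k')\,\xi\cdot\xi'\,\hat K(k)\hat K(k')\,\hat\rho_\ep(k)\hat\rho_\ep(k')\big| ,
\]
which satisfies the assumption of Lemma \ref{lem:series}(ii). So its variance tends to infinity. By \eqref{cw}, $\langle\mathbf W_0^{{\bf2},\ep}-c_n,\varphi\rangle$ is not bounded in probability.

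Suppose now that $\theta\le0$ and that the seminorm in (ii) is bounded in probability. Take $z=0$ in \eqref{kchen}, test against $\varphi$, and integrate with respect to $\varphi(z')dz'$. We find that $G^\ep\langle\dw^\ep,\varphi\rangle$ is bounded in probability, where $G^\ep=\langle Y^\ep,\varphi\rangle-Y^\ep(0)$. The second factor converges to a nondegenerate Gaussian variable. But $G^\ep$ is Gaussian with variance $\int|\hat\varphi-1|^2|\hat K|^2|\hat\rho_\ep|^2d\cn$, which tends to infinity by \eqref{scaling} and Fatou's lemma. This contradiction completes the proof. \qed

\section{Proof of Theorem \ref{th:sol}}\label{sec:sol}

In Sections \ref{sec:chaos}--\ref{sec:path} we only assume $\theta>0$, because these estimates are used again in Section \ref{sec:nec}. We fix an integer $N\ge1$ and a horizon $T\ge1$.

\subsection{Averages of stationary fields}\label{sec:chaos}

A random variable has \emph{degree at most $N$} if it can be written $F=\sum_{m=0}^NI_m(f_m)$ with symmetric spectral kernels $f_m\in L^2(\cn^{\otimes m})$. For instance $\dw^\ep(z)=I_1(e^{ik\cdot z}\hat\rho_\ep(k))$. The translate $F^z$ has kernels $e^{iz\cdot(k^1+\dots+k^m)}f_m(k^1,\dots,k^m)$.

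For a multi-index $\beta$, let $[\beta]$ be its length with the $\lambda$-derivatives counted twice. With $M=N(d+1)+1$ and $r>0$, set
\[
|F|_r^2=\sum_{m=0}^N\sum_{|\beta|\le M}r^{-[\beta]}\,\|\partial^\beta f_m\|^2_{L^2(\cn^{\otimes m})} .
\]
This norm measures both the size of $F$ and its localization in a parabolic box of duration $r$ around the origin. It dominates $\|F\|_{L^2}$ up to a constant, and it decreases with $r$. The symmetry \eqref{scaling} of the noise turns $|\cdot|_r$ into $|\cdot|_1$. Moreover,
\begin{equation}\label{norm}
|F^{(t,x)}|_r\lesssim\Big(1+\frac{|t|}r+\frac{|x|}{\sqrt r}\Big)^M|F|_r,\qquad|FG|_r\lesssim|F|_r|G|_r,
\end{equation}
the latter when the degrees add up to at most $N$. The first bound is Leibniz' rule. For the second, the kernels of $FG$ are combinations of symmetrized contractions $\int f(\cdot,q)g(\cdot,-q)\,d\cn^{\otimes j}(q)$. We differentiate them and apply the Cauchy--Schwarz inequality in $q$.

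If $|F|_r<\infty$, the kernels are $C^1$ by Sobolev's embedding. We call $F$ \emph{neutral} if, for every $m\ge1$, the kernel $f_m$ vanishes whenever the spatial part $\xi^1$ of $k^1$ vanishes.

\begin{lemma}\label{lem:low}
Let $F$ be neutral with $|F|_1\le1$. For $R\ge1$, $1\le m\le N$ and $|\beta|\le1$,
\[
R^{-2[\beta]}\int_{\Sigma_R}|\partial^\beta f_m|^2\,d\cn^{\otimes m}\lesssim R^{-4}\Gamma(R^2)^2,\qquad\text{where }\Sigma_R=\{\|k^1+\dots+k^m\|\le R^{-1}\}.
\]
\end{lemma}

\begin{proof}
Let $Q$ range over the cubes $Q_{n^1}\times\dots\times Q_{n^m}$, and set $S_Q=\sup_Q(|f_m|+|\nabla f_m|)$. Sobolev's inequality gives $S_Q\lesssim\sum_{|\beta|\le M}\int_Q|\partial^\beta f_m|$. Since $|1-2H_i|<1$, the product $\int_J|v|^{1-2H_i}dv\int_J|v|^{2H_i-1}dv$ is bounded uniformly over unit intervals $J$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cubes}
\sum_Q\cn^{\otimes m}(Q)\,S_Q^2\lesssim1 .
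\end{equation}
If $m=1$, the set $\Sigma_R$ meets only cubes near the origin. The integral is then $\lesssim\cn(\Sigma_R)\asymp R^{4\theta-4}$, which suffices.

Let $m\ge2$, and let $\mathbf P_Q$ be the restriction of $\cn^{\otimes m}$ to $Q$, normalized to have mass one. Under $\mathbf P_Q$ the coordinates $k_i^j$ are independent. Each has either a uniformly bounded density, or a density proportional to $|v|^{1-2H_i}$ on $[-\frac12,\frac12]$.

Let $0<h\le1$, and let $\mathsf p_q$ be the probability that $k_i^j\in[qh,(q+1)h)$, $q\in\Z$. In the first case $\sum_q\mathsf p_q^2\lesssim h$. In the second case $\mathsf p_q\lesssim h^{2-2H_i}(1+|q|)^{1-2H_i}$, and $\mathsf p_q=0$ for $|q|>1+1/h$. So in both cases
\[
\sum_q\mathsf p_q^2\lesssim\pi_i(h):=h^{4-4H_i}\phi_i(1/h).
\]
Conditioning on $k_i^3,\dots,k_i^m$ and applying the Cauchy--Schwarz inequality to the sum over $q$, we obtain
\begin{equation}\label{prob}
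\mathbf P_Q\big(|k_i^1+\dots+k_i^m|\le h\big)\lesssim\pi_i(h).
\end{equation}

By neutrality and the mean value theorem, $|f_m|^2\lesssim S_Q^2\sum_{j=1}^d\min(1,|k_j^1|^2)$ on $Q$. The density of $k_j^1$ multiplied by $\min(1,|k^1_j|^2)$ is bounded. So in the $j$-th term, the coordinate $j$ contributes $R^{-1}$ instead of $\pi_j(R^{-1})$. With \eqref{cubes} and \eqref{prob}, this gives
\[
\int_{\Sigma_R}|f_m|^2d\cn^{\otimes m}\lesssim\sum_{j=1}^dR^{-1}\prod_{i\ne j}\pi_i(R^{-\fs_i})=R^{8\theta-4}D(R^2)^2 .
\]
For $|\beta|=1$ we use \eqref{prob} in every coordinate. Since $R^{-2[\beta]}\pi_1(R^{-1})\lesssim R^{-1}$, the same bound results.
\end{proof}

The averages we need are taken along Brownian bridges. Set
\[
G_{t,y}(k)=\int_0^t\!\!\int_{\R^d}p_{t-s}(x)\,e^{i(\lambda s+\xi\cdot x)}\,p_s(x-y)\,dx\,ds .
\]
The following estimate is proved in Section \ref{app:bridge}.

\begin{lemma}\label{lem:bridge}
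For every $\beta$, we have $|\partial^\beta G_{t,y}(k)|\lesssim t^{[\beta]/2}\,\dfrac t{1+t\|k\|^2}\,p_{2t}(y)$.
\end{lemma}

\begin{lemma}\label{lem:avg}
Let $F$ be centered and neutral, and let $0<r,t\le\tau$. Then
\[
\Big|\int_0^t\!\!\int_{\R^d}p_{t-s}(x)\,F^{(s,x)}\,p_s(x-y)\,dx\,ds\Big|_\tau\lesssim r\,\Gamma(\tau/r)\,|F|_r\,p_{2t}(y).
\]
\end{lemma}

\begin{proof}
By scaling we may assume $r=1$ and $|F|_1=1$. The kernels of the integral are $G_{t,y}(q)f_m$, where $q=k^1+\dots+k^m$. By Leibniz' rule and Lemma \ref{lem:bridge}, its squared norm is at most a constant times
\[
p_{2t}(y)^2\sum_{m\ge1}\sum_{|\beta|\le M}\tau^{-[\beta]}\int\min(\tau,\|q\|^{-2})^2\,|\partial^\beta f_m|^2\,d\cn^{\otimes m}.
\]
The terms with $|\beta|\ge2$ are at most $1$. For $|\beta|\le1$ we use
\[
\min(\tau,\|q\|^{-2})^2\lesssim1+\sum_{R^2\le\tau}R^4\,\1_{\Sigma_R}\qquad\text{and}\qquad\tau^{-[\beta]}\le R^{-2[\beta]}.
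\]
Lemma \ref{lem:low} bounds these terms by $1+\sum_{R^2\le\tau}\Gamma(R^2)^2$. This is $\lesssim\Gamma(\tau)^2$, because $\theta_*>0$.
\end{proof}

\subsection{A stationary sewing lemma}

Fix $\ell\in(0,1]$, which will be the squared mollification scale. For $\gamma>0$ set
\[
\bar t=\max(t,\ell),\qquad\se_\gamma(t)=t\,\bar t^{\,\gamma-1},\qquad\sq_\gamma(t)=t^2\,\bar t^{\,\gamma-2}.
\]
The functions $\se_\gamma$ and $\sq_\gamma$ are increasing. A product of two or more functions $\se_{\gamma_i}$ is at most $\sq_{\sum\gamma_i}$. If $\gamma\le1$, then $\se_\gamma(t)\le t^\gamma$.

We consider integral operators with random kernels $Y(x,y)$ of degree at most $N$, such that $Y(x+v,y+v)=Y(x,y)^{(0,v)}$. We write
\[
Y\prec_ta\qquad\text{if}\qquad|Y(0,y)|_{\bar t}\le C\,a\,p_{At}(y)\quad\text{for all }y\in\R^d.
\]
The constants $C$ and $A$ may change finitely many times in the course of the proof. They never depend on $\ell$ or on the time variables. Clearly $P_t\prec_t1$. If $Y\prec_ta$, then $|Y\1(0)|_{\bar t}\lesssim a$. Furthermore,
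\begin{equation}\label{comp}
Y\prec_ra,\quad Y'\prec_{r'}a'\qquad\Longrightarrow\qquad YY'\prec_{r+r'}aa',
\end{equation}
provided that the degrees add up to at most $N$. This remains true if $Y$ and $Y'$ are translated in time by at most $r+r'$. To see it, write $YY'(0,y)=\int Y(0,v)Y'(v,y)\,dv$. Then apply \eqref{norm} and the bound $(1+|v|/\sqrt r)^Mp_{Ar}(v)\lesssim p_{2Ar}(v)$.

A \emph{stationary family} $(Y_{s,t})_{s<t}$ is one in which $Y_{s,t}$ is the translate of $Y_{0,t-s}$ by the time $s$. We set
\[
\hd Y_{s,u,t}=Y_{s,t}-P_{t-u}Y_{s,u}-Y_{u,t}P_{u-s},\qquad m(t)=\E\,Y_{0,t}\1(0).
\]

\begin{proposition}\label{prop:sew}
Let $Y$ be a stationary family such that each $Y_{0,t}(0,y)$ is neutral and $\E Y_{0,t}(0,y)$ is even in $y$. Assume that $Y_{0,t}+ctP_t\prec_tc't^2$ for some constants $c$ and $c'$, and that
\[
\hd Y_{0,u,t}\prec_t\sq_\gamma(t)\qquad(0<u<t\le T).
\]
Then for $t\le T$, with constants that do not depend on $c$ and $c'$,
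\begin{align}
\E Y_{0,t}-m(t)P_t&\prec_t\sq_\gamma(t),\label{sew-a}\\
Y_{0,t}-\E Y_{0,t}&\prec_t\se_\gamma(t)\sum_{L\le\bar t/\ell}L^{-\gamma}\Gamma(L).\label{sew-b}
\end{align}
\end{proposition}

\begin{proof}
Fix $\tau\le T$. For $0\le s<t\le\tau$ set $\mathcal A(s,t)=P_{\tau-t}Y_{s,t}P_s$, and set $\mathcal A(s,s)=0$. Extend $\mathcal A$ to all real $s\le t$ by replacing each time with the nearest point of $[0,\tau]$. For $r=2^{-j}\tau$, $j\ge0$, consider
\[
S_r=\frac1r\int_\R\mathcal A(s,s+r)\,ds .
\]
This is the Riemann sum of mesh $r$, averaged over the position of the grid.

By the short time assumption and \eqref{comp}, $S_r+c\tau P_\tau\prec_\tau|c'|r\tau$, which tends to $0$ with $r$. At the other end,
\[
Y_{0,\tau}-S_\tau=\frac1\tau\int_0^\tau\hd Y_{0,u,\tau}\,du\prec_\tau\sq_\gamma(\tau).
\]
In between,
\[
S_r-S_{r/2}=\frac1r\int_{-r}^\tau\big[\mathcal A(s,s+r)-\mathcal A(s,s+\tfrac r2)-\mathcal A(s+\tfrac r2,s+r)\big]\,ds .
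\]
The integrand is a term $\hd Y$ over an interval of length at most $r$, composed with two heat kernels. So it is $\prec_\tau\sq_\gamma(r)$. The values $s\notin[0,\tau-r]$ therefore contribute $\prec_\tau\sq_\gamma(r)$, and $\sum_r\sq_\gamma(r)\lesssim\sq_\gamma(\tau)$.

The remaining part $B_r$ is zero for $r=\tau$. For $r\le\tau/2$, set $F_v=\hd Y_{0,r/2,r}(0,v)$. This variable is neutral, and $|F_v|_{\bar r}\lesssim\sq_\gamma(r)p_{Ar}(v)$. We have
\[
B_r(0,y)=\frac1r\int_{\R^d}dv\int_0^{\tau-r}\!\!\int_{\R^d}p_{\tau-r-s}(x)\,F_v^{(s,x)}\,p_s(x+v-y)\,dx\,ds .
\]

\emph{Centered part.} If $\tau\le\ell$, we simply use $B_r\prec_\tau(\tau/r)\sq_\gamma(r)$. These bounds sum to $O(\sq_\gamma(\tau))$. If $\tau>\ell$, Lemma \ref{lem:avg}, applied with $\bar r$ in place of $r$, gives
\[
B_r-\E B_r\prec_\tau\frac{\bar r}r\,\Gamma(\tau/\bar r)\,\sq_\gamma(r)=\frac r{\bar r}\,\bar r^{\,\gamma}\,\Gamma(\tau/\bar r).
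\]
The sum over $r$ is $\lesssim\tau^\gamma\sum_{L\le\tau/\ell}L^{-\gamma}\Gamma(L)$. This proves \eqref{sew-b}.

\emph{Expectation.} We have $\E B_r(0,y)=\frac{\tau-r}r\int\E F_v\;p_{\tau-r}(y-v)\,dv$, and $\E F_v$ is even in $v$. By Taylor's formula,
\[
\Big|\frac{p_{\tau-r}(y-v)+p_{\tau-r}(y+v)}2-p_\tau(y)\Big|\lesssim\frac{r+|v|^2}\tau\sup_{|v'|\le|v|}p_{2\tau}(y+v').
\]
The integral of the right side against $p_{Ar}(v)$ is $\lesssim(r/\tau)p_{A'\tau}(y)$ for some $A'$. Hence $\E B_r$ is a multiple of $P_\tau$, up to an error $\prec_\tau\sq_\gamma(r)$.

Summing over $r$, down to a scale at which $|c'|r\tau\le\sq_\gamma(\tau)$, we find a real number $m'$ with $\E Y_{0,\tau}-m'P_\tau\prec_\tau\sq_\gamma(\tau)$. Integration in $y$ gives $|m(\tau)-m'|\lesssim\sq_\gamma(\tau)$, and \eqref{sew-a} follows.
\end{proof}

\subsection{Moment estimates for the Dyson terms}

Let $V=\mathfrak a\dw^\ep$ with $\mathfrak a>0$, let $\ell=\ep^2$, and let $c(g)=\sum_{n=2}^Nc_{n,\ep}(\mathfrak ag)^n$. Let $b$ now denote a Brownian bridge from $(s,y)$ to $(t,x)$. The propagator of $\cl u=(gV-c(g))u$ is
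\begin{equation}\label{dyson}
U_{s,t}(x,y)=p_{t-s}(x-y)\,\mathbf E\exp\Big(g\int_s^tV(r,b_r)\,dr-(t-s)c(g)\Big)=\sum_{n\ge0}g^nU^n_{s,t}(x,y).
\end{equation}
This function is entire in $g$. We have $U^0_{s,t}=P_{t-s}$, and $U^n$ is a stationary family of degree at most $n$, homogeneous of degree $n$ in $\mathfrak a$. The identity $U_{s,t}=U_{u,t}U_{s,u}$ gives Chen's relation
\begin{equation}\label{chen}
\hd U^n_{s,u,t}=\sum_{0<j<n}U^j_{u,t}U^{n-j}_{s,u}.
\end{equation}
By \eqref{cn}, the function $m_n(t)=\E U^n_{0,t}\1(0)$ satisfies $m_n(1)=0$ for $1\le n\le N$.

A prime will denote the same objects for a second mollifier $\rho'$, with the same $\ep$. The mollifiers enter our estimates only through the next lemma. So all constants are uniform over bounded sets of Schwartz functions.

\begin{lemma}\label{lem:one}
Let $\mathfrak a=1$ and $0<\delta\le\theta/2$. Then $U^1_{0,t}\prec_t\se_\theta(t)$ and $U^1_{0,t}-U'^1_{0,t}\prec_t\ell^\delta\se_{\theta-\delta}(t)$.
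\end{lemma}

\begin{proof}
The spectral kernel of $U^1_{0,t}(0,y)$ is $G_{t,y}\hat\rho_\ep$. By Lemma \ref{lem:bridge} and the decay of $\hat\rho$,
\[
\bar t^{\,-[\beta]/2}\,|\partial^\beta(G_{t,y}\hat\rho_\ep)(k)|\lesssim t\,\langle\bar t^{\,1/2}\odot k\rangle^{-2}p_{2t}(y).
\]
By \eqref{scaling}, the $L^2(\cn)$ norm of the right side is $\lesssim t\,\bar t^{\,\theta-1}p_{2t}(y)$. This proves the first claim, and the second one for $t\le\ell$.

For $t\ge\ell$, replacing $\hat\rho_\ep$ by $\hat\rho_\ep-\hat\rho'_\ep$ yields an extra factor $(\ell/t)^\delta\langle t^{1/2}\odot k\rangle^{2\delta}$. Indeed $\hat\rho-\hat\rho'$ vanishes at $0$, and each derivative falling on it gains at least $(\ell/t)^{1/2}$. The integral still converges since $\delta<\theta$.
\end{proof}

The higher terms $U^n$ are not neutral, but we can make them so by a correction of lower order. Write $U_{s,t}\1(x)=1+J(x)$, and define a power series in $g$ by
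\[
\tilde U_{s,t}(x,y)=\frac{U_{s,t}(x,y)}{1+J(x)}+\log(1+J(x))\,p_{t-s}(x-y)=\sum_{n\ge0}g^n\tilde U^n_{s,t}(x,y).
\]
Suppose that a function $f$ of time alone is added to $V$, with $c(g)$ kept fixed. Then $U_{s,t}$ is multiplied by $\exp(g\int_s^tf)$, so $\tilde U_{s,t}$ increases by $g(\int_s^tf)P_{t-s}$. Thus $\tilde U^n$ is unchanged for $n\ge2$.

Now $\tilde U^n_{s,t}(x,y)$ is a polynomial functional $\Phi(V)$. By Stroock's formula, its $m$-th kernel is
\[
\frac1{m!}\prod_{j=1}^m\mathfrak a\hat\rho_\ep(k^j)\;\E\big[\Phi^{(m)}(V)(e_{k^1},\dots,e_{k^m})\big],\qquad e_k(z)=e^{ik\cdot z}.
\]
If $\xi^1=0$, then $e_{k^1}$ depends on time alone and the derivative vanishes. Hence \emph{$\tilde U^n$ is neutral for $n\ge2$}.

Let $Z^n=\tilde U^n-U^n$. We have
\[
\tilde U-U=-\frac J{1+J}\,(U-P)+\Big(\log(1+J)-\frac J{1+J}\Big)P .
\]
Therefore $Z^n_{s,t}(x,y)$ is a finite linear combination of products
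\begin{equation}\label{Z}
U^{n_1}_{s,t}\1(x)\cdots U^{n_j}_{s,t}\1(x)\;U^{n_0}_{s,t}(x,y),
\end{equation}
where $n_0+\dots+n_j=n$ and at least two of the $n_i$ are nonzero.

\begin{lemma}\label{lem:step}
Let $2\le n\le N$, and let $(Y,Z)$ be either $(U^n,Z^n)$ or $(U^n-U'^n,Z^n-Z'^n)$. Assume that, for some $\gamma,\eta>0$,
\begin{equation}\label{hyp}
\hd Y_{0,u,t}\prec_t\eta\,\sq_\gamma(t),\qquad Z_{0,t}\prec_t\eta\,\sq_\gamma(t)\qquad(0<u<t\le T).
\end{equation}
Then \eqref{sew-a} and \eqref{sew-b} hold for $\eta^{-1}Y$. If $\gamma<1$, then $|\E Y_{0,t}\1(0)|\lesssim\eta\,\se_\gamma(t)$. In particular, if $\theta_*<\gamma<1$, then $Y_{0,t}\prec_t\eta\,\se_\gamma(t)$.
\end{lemma}

\begin{proof}
We may divide by $\eta$. The family $Y+Z$ is neutral. Its expectation is even, because the law of the mollified noise is invariant under $x\mapsto-x$. By \eqref{hyp} and \eqref{comp}, $\hd(Y+Z)_{0,u,t}\prec_t\sq_\gamma(t)$.

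In \eqref{dyson}, the coefficient of $g^n$ in the exponential is $-c_{n,\ep}\mathfrak a^nt$ plus monomials of degree at least two in $t$ and $\int_0^tV$. With \eqref{norm}, this gives the short time assumption of Proposition \ref{prop:sew}, with a constant $c'$ that depends on $\ep$. So the proposition applies to $Y+Z$. By \eqref{hyp} its conclusions pass to $Y$.

The function $m(t)=\E Y_{0,t}\1(0)$ is continuous, with $m(0)=m(1)=0$. By stationarity,
\[
|m(t)-m(u)-m(t-u)|\lesssim\sq_\gamma(t).
\]
Let $m_*=\sup_{[0,1]}|m|$. For $t\le\frac12$, comparison with $m(2t)$ gives $|m(t)|\le m_*/2+C$. For $\frac12\le t\le1$ we have $|m(t)|\le|m(1-t)|+C$. Hence $m_*\lesssim1$, and then $|m|\lesssim1$ on $[0,T]$. Finally, for $t\le\frac12$, repeated doubling gives
\[
\frac{|m(t)|}t\lesssim1+\sum_{j\ge1:\,2^jt\le1}\frac{\sq_\gamma(2^jt)}{2^jt}\lesssim\bar t^{\,\gamma-1}\qquad\text{if }\gamma<1 .
\]
For the last assertion, the sum in \eqref{sew-b} is bounded when $\gamma>\theta_*$.
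\end{proof}

We record how \eqref{hyp} is checked. Suppose that $U^j_{0,t}\prec_t\se_{j\vt}(t)$ for $1\le j<n$. Then \eqref{chen}, \eqref{Z}, \eqref{norm} and \eqref{comp} give \eqref{hyp} for $U^n$, with $\gamma=n\vt$ and $\eta=1$. Suppose in addition that $U'^j$ satisfies the same bounds and that $U^j_{0,t}-U'^j_{0,t}\prec_t\eta\,\se_{j\vt}(t)$. Then, replacing one factor at a time, we get \eqref{hyp} for $U^n-U'^n$.

\subsection{Pathwise estimates}\label{sec:path}

Let $0<\gamma<\vt<1$ with $N\vt<1<(N+1)\gamma$, and set $\kappa=\gamma/3$. For a family $X$ of kernels, let
\[
\nn X_n=\sup_{0\le s<t\le T}\ \sup_{x\in\R^d}\ \frac1{(t-s)^{n\gamma}(1+|x|)^\kappa}\int|X_{s,t}(x,y)|\,e^{|x-y|}\,dy .
\]

\begin{lemma}\label{lem:kolm}
If $U^n_{0,t}\prec_t\se_{n\vt}(t)$ for $1\le n\le N$, then $\E\nn{U^n}_n^q\lesssim1$ for these $n$ and all $q\ge1$. If moreover $U'$ satisfies the same assumption and $U^n_{0,t}-U'^n_{0,t}\prec_t\eta\,\se_{n\vt}(t)$, then $\E\nn{U^n-U'^n}_n^q\lesssim\eta^q$.
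\end{lemma}

\begin{proof}
Let $X$ be $U^n$ or $\eta^{-1}(U^n-U'^n)$. By \eqref{chen}, \eqref{comp} and the equivalence of moments,
\begin{equation}\label{kolm-in}
\|X_{0,t}(0,y)\|_{L^q}\lesssim t^{n\vt}p_{At}(y),\qquad\|\hd X_{0,u,t}(0,y)\|_{L^q}\lesssim\min(u,t-u)^\vt\,t^{(n-1)\vt}p_{At}(y).
\end{equation}
Let $\tau=2^{-j}T$. Consider a cell of parameters $(s,t,x)$ in which $\tau/2\le t-s\le\tau$, $s$ lies in an interval of length $\tau$, and $x$ lies in a cube of side $\sqrt\tau$ centered at $x_0$. We view $X_{s,t}(x,\cdot)$ as a continuous process on this cell, with values in $L^1(e^{|y-x_0|}dy)$. We measure it in $L^q(\Omega)$.

Take two points of the cell whose times differ by at most $h^2\tau$ and whose positions differ by at most $h^2\sqrt\tau$, where $h\le\frac1{10}$. Choose $s_0,t_0$ such that $s_0-s$ and $t-t_0$ belong to $[h\tau,2h\tau]$ for both points. The definition of $\hd$ gives
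\[
X_{s,t}-P_{t-t_0}X_{s_0,t_0}P_{s_0-s}=\hd X_{s,t_0,t}+X_{t_0,t}P_{t_0-s}+P_{t-t_0}\hd X_{s,s_0,t_0}+P_{t-s_0}X_{s,s_0}.
\]
By \eqref{kolm-in}, the right side is $O(h^\vt\tau^{n\vt})$. When we pass from one point to the other, the two heat kernels on the left change by at most $Ch$ times a Gaussian kernel. So the increment of $X$ is $O(h^\vt\tau^{n\vt})$.

After rescaling the cell, Kolmogorov's criterion for Banach space valued processes shows that the supremum over the cell has $L^q$ norm $\lesssim\tau^{n\vt}$, for $q$ large. Summing over all cells, we get
\[
\E\nn X_n^q\lesssim\sum_{\tau=2^{-j}T}\tau^{qn(\vt-\gamma)-1-d/2}\int_{\R^d}(1+|x|)^{-q\kappa}dx,
\]
which is finite for $q$ large.
\end{proof}

The terms of order greater than $N$ are controlled deterministically. Let $\|\cdot\|_{a\to a'}$ be the operator norm between the norms $\sup_xe^{-a|x|}|f(x)|$ and $\sup_xe^{-a'|x|}|f(x)|$.

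\begin{lemma}\label{lem:ext}
Let $0\le a<a'\le1$ and $B\ge1$. If $\nn{U^n}_n\le B$ for $1\le n\le N$, then for all $m\ge1$ and $0\le s<t\le T$,
\[
\|U^m_{s,t}\|_{a\to a'}\le\frac{(CB)^m}{(m!)^\kappa}\,(t-s)^{m\gamma},
\]
where $C$ depends only on $a,a',\gamma,N,T,d$. If moreover $\nn{U'^n}_n\le B$ and $\nn{U^n-U'^n}_n\le\eta$ for $1\le n\le N$, then $\eta^{-1}(U^m-U'^m)$ satisfies the same bound.
\end{lemma}

\begin{proof}
Fix $m$, and let $a_j=a+j(a'-a)/m$. For $1\le n\le m$ set
\[
x_n=\max_{0\le j\le m-n}\ \sup_{s<t}\ (t-s)^{-n\gamma}\,\|U^n_{s,t}\|_{a_j\to a_{j+n}} .
\]
Since $(1+|x|)^\kappa\lesssim m^\kappa e^{(a'-a)|x|/m}$, we have $x_n\lesssim Bm^\kappa$ for $n\le N$.

Let $n>N$. There is no counterterm of order $n$, so \eqref{dyson} gives $|U^n_{u,v}f(x)|\le C'(v-u)^2e^{2|x|}$ whenever $|f|\le e^{|\cdot|}$. Here $C'$ is finite, though it depends on $V$ and $n$. Let $\mathcal D_i$ be the partition of $[s,t]$ into $2^i$ equal intervals. Then $\sum_{[u,v]\in\mathcal D_i}P_{t-v}U^n_{u,v}P_{u-s}f$ tends to $0$ pointwise as $i\to\infty$. Telescoping, we obtain
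\[
U^n_{s,t}f=\sum_{i\ge0}\ \sum_{[u,v]\in\mathcal D_i}P_{t-v}\,\hd U^n_{u,\frac{u+v}2,v}\,P_{u-s}f .
\]
The heat semigroup is bounded in all our norms, uniformly on $[0,T]$. By \eqref{chen} and $(N+1)\gamma>1$,
\begin{equation}\label{rec}
x_n\le C_0\,2^{-n\gamma}\sum_{0<j<n}x_jx_{n-j},
\end{equation}
with $C_0$ independent of $n$ and $m$.

Choose $n_0\ge N$ such that $C_0n2^{-n\kappa}\le1$ for $n>n_0$. Finitely many applications of \eqref{rec} give a constant $C_1$ such that
\[
x_n\le(C_1Bm^\kappa)^n(n!)^{-2\kappa}
\]
for $n\le n_0$. This bound propagates to $n>n_0$ by \eqref{rec}, since $\sum_{0<j<n}\binom nj^{2\kappa}\le n2^{2\kappa n}$ and $\gamma=3\kappa$. Taking $n=m$ and using $m^m\le e^mm!$ proves the first claim.

For the second, let $x_n$ be the largest of the three corresponding quantities for $U^n$, $U'^n$ and $\eta^{-1}(U^n-U'^n)$. It satisfies \eqref{rec} with $2C_0$ in place of $C_0$, and we conclude in the same way.
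\end{proof}

\subsection{Conclusion: proof of Theorem \ref{th:sol}}

Assume \eqref{C}, so that $\theta_*<2\theta$. Take $\mathfrak a=1$ and $N=\lfloor1/\theta\rfloor$. Choose $\gamma<\vt<\theta$, both close enough to $\theta$ that $2\vt>\theta_*$ and $(N+1)\gamma>1$. Let $\delta=\theta-\vt$.

We have $\theta_*<n\vt<1$ for $2\le n\le N$. Lemmas \ref{lem:one} and \ref{lem:step} therefore give, by induction on $n\le N$,
\[
U^n_{0,t}\prec_t\se_{n\vt}(t),\qquad U^n_{0,t}-U'^n_{0,t}\prec_t\ep^{2\delta}\se_{n\vt}(t).
\]
By Lemma \ref{lem:kolm},
\begin{equation}\label{final}
\E\nn{U^n}_n\lesssim1,\qquad\E\nn{U^n-U'^n}_n\lesssim\ep^{2\delta}.
\end{equation}

Take $\rho'=\rho_{1/2}$, so that $\rho'_\ep=\rho_{\ep/2}$, and let $\ep=2^{-j}$. By \eqref{final}, the quantities $\eta_j=\max_{n\le N}\nn{U^n-U'^n}_n$ are almost surely summable. Hence the bound $B$ of Lemma \ref{lem:ext} can be chosen independent of $j$. Now $u^\ep_t=\sum_{m\ge0}U^m_{0,t}\psi$, so for $0<a\le1$,
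\[
\sup_{t\le T,\,x}e^{-a|x|}\,|u_t^{\ep}(x)-u_t^{\ep/2}(x)|\le\eta_j\,\|\psi\|_\infty\sum_{m\ge1}\frac{(CBT^\gamma)^m}{(m!)^\kappa}.
\]
This proves almost sure convergence along $2^{-j}$. The limit is continuous for $t>0$, and the bound on $u_t-P_t\psi$ follows from Lemma \ref{lem:ext}.

Finally, let $\tilde\rho$ be any mollifier, and let $2^{-j-1}<\ep'\le2^{-j}$. Then $\tilde\rho_{\ep'}=\rho'_{2^{-j}}$, where $\rho'=\tilde\rho_{2^j\ep'}$ stays in a bounded set of Schwartz functions. By \eqref{final} and Lemma \ref{lem:ext}, the corresponding solutions converge in probability to the same limit. \qed

\section{Proof of Theorem \ref{th:nec}}\label{sec:nec}

Fix $z_0\in\mathcal O$, and write $\ep=\ep_n$, $c=c_n$. By tightness, it suffices to show that $u_n(z_0)\to0$ in probability. For a deterministic sequence $\tau=\tau_n\to0$, set $v(z)=u_n(z_0+\sqrt\tau\odot z)$. Tightness implies that
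\begin{equation}\label{flat}
v-v(0)\longrightarrow0\quad\text{in probability, uniformly on compact sets.}
\end{equation}
By \eqref{scaling},
\begin{equation}\label{resc}
\cl v=(\tau^\theta\tilde V-\tau c)\,v,\qquad\text{where }\tilde V\overset{\rm law}=\dw^{\ep/\sqrt\tau}.
\end{equation}
We shall choose $\tau$ so that the potential in \eqref{resc} is incompatible with \eqref{flat}, unless $v(0)\to0$.

\subsection{The case $\theta\le0$}

Take $\tau=\ep^2$, so that the law of $\tilde V$ is fixed. Let $\Lambda=\tau^\theta+\tau|c|\ge1$, $p=\tau^\theta/\Lambda$ and $q=\tau c/\Lambda$. Testing \eqref{resc} against $\varphi\in C_c^\infty$ with $\int\varphi=1$, we get
\[
v(0)\big(p\langle\tilde V,\varphi\rangle-q\big)=\Lambda^{-1}\langle v-v(0),\cl^*\varphi\rangle-\big\langle(v-v(0))(p\tilde V-q),\varphi\big\rangle .
\]
The right side tends to $0$ in probability by \eqref{flat}. Since $p+|q|=1$ and $\langle\tilde V,\varphi\rangle$ is a nondegenerate Gaussian variable, the $L^2$ norm of $p\langle\tilde V,\varphi\rangle-q$ is bounded below. By \eqref{cw}, $v(0)\to0$ in probability.

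\subsection{A two-sided estimate at the second order}

From now on $\theta>0$ and $\nu\ge0$. Then $\theta_*=2\theta+\nu\le\frac34$ by \eqref{34}. We take $T=1$ and $N\ge2$.

\begin{lemma}\label{lem:two}
Let $\mathfrak a=1$. Then $U^2_{0,t}-m_2(t)P_t\prec_t\se_{2\theta}(t)\,\sigma(\bar t/\ell)$. Moreover, for small $\ell$,
\[
\|U^2_{0,1}\1(0)-m_2(1)\|_{L^2}\gtrsim\sigma(1/\ell).
\]
\end{lemma}

\begin{proof}
\emph{Upper bound.} By Lemma \ref{lem:one}, \eqref{hyp} holds for $U^2$ with $\gamma=2\theta$ and $\eta=1$. So \eqref{sew-a} takes care of the expectation, and \eqref{sew-b} takes care of the centered part for $t\le\ell$. For $t\ge\ell$, scaling reduces the bound on the centered part to $t=1$. Here \eqref{sew-b} would lose a logarithmic factor when $\nu=0$, so we use orthogonality in frequency.

Let $\chi$ be a mollifier with $\hat\chi=1$ on $\{\|k\|\le1\}$ and $\hat\chi=0$ outside $\{\|k\|\le2\}$. Let $2^{-j_0}<\ep\le2^{1-j_0}$. Set $V_j=\chi_{2^{-j}}*\dw^\ep$ for $0\le j<j_0$, and $V_{j_0}=\dw^\ep$. Let $X_j$ be the centered part of $U^2_{0,1}$ for the potential $V_j$. Put $\Delta_0=X_0$ and $\Delta_j=X_j-X_{j-1}$. By \eqref{sew-b}, $\Delta_0\prec_11$.

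For $j\ge1$, both $V_j$ and $V_{j-1}$ are mollifications of $\dw$ at scale $2^{-j}$, with mollifiers in a fixed bounded set. Apply Lemma \ref{lem:one} with $\ell=4^{-j}$ and $\delta=\theta/2$. It gives \eqref{hyp} for the difference, with $\gamma=2\theta-\delta$ and $\eta=4^{-j\delta}$. Since $\nu\ge0$, we have $\Gamma(L)\asymp L^{2\theta}D(L)$, and $D$ is comparable to a nondecreasing function. Hence \eqref{sew-b} yields
\[
\Delta_j\prec_14^{-j\delta}\sum_{L\le4^j}L^\delta D(L)\lesssim D(4^j).
\]
Each $X_j(0,y)$ lies in the second chaos, and its kernel depends on the mollifier only through the product of its Fourier transforms at $k$ and $k'$. So the kernel of $\Delta_j(0,y)$ is supported in $\{2^{j-1}\le\max(\|k\|,\|k'\|)\le2^{j+1}\}$, without the lower constraint if $j=0$ and without the upper one if $j=j_0$. These sets have bounded overlap. Therefore
\[
|X_{j_0}(0,y)|_1^2\lesssim\sum_j|\Delta_j(0,y)|_1^2\lesssim\sigma(\ep^{-2})^2\,p_A(y)^2 .
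\]

\emph{Lower bound.} Write $\log U_{0,t}\1=gh_1+g^2h_2+\cdots$. Then $U^2_{0,t}\1=h_2+\frac12h_1^2$, and
\[
\cl h_1=\dw^\ep,\qquad\cl h_2=\tfrac12|\nabla h_1|^2-c_{2,\ep},
\]
with zero initial data. By Lemma \ref{lem:one}, $h_1(1,0)^2$ is bounded in $L^2$. The second chaos kernel of $h_2(1,0)$ has modulus
\[
\frac{|\xi\cdot\xi'|\,|\hat\rho_\ep(k)\hat\rho_\ep(k')|}{2\,|\omega(k)\omega(k')|}\,\Big|\int_0^1e^{-(1-s)\omega(k+k')}\big(1-e^{-s\omega(k)}\big)\big(1-e^{-s\omega(k')}\big)\,ds\Big| .
\]
If $\|k+k'\|\le1$, the real part of $\int_0^1e^{-(1-s)\omega(k+k')}ds$ is at least $e^{-d/2}\cos1$. The other terms in the integral are $O(|\xi|^{-2})$ for large $|\xi|$. So Lemma \ref{lem:series}(ii) applies. Since $\sigma(1/\ell)\to\infty$, the claim follows.
\end{proof}

\subsection{Conclusion: the case $\theta>0$, $\nu\ge0$}

Choose $\vt\in(\theta_*/3,\theta_*/2)$ such that $1/\vt$ is not an integer. Let $N=\lfloor1/\vt\rfloor\ge2$, and choose $\gamma\in(\frac1{N+1},\vt)$.

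\smallskip\noindent\emph{Step 1: uniform bounds at weak coupling.} For $L\ge1$, consider the Dyson terms of
\[
V=\sigma(L)^{-1/2}\,\dw^{1/\sqrt L},\qquad\ell=1/L .
\]
For $t\le1$ we have
\[
\frac{\bar t^{\,2\theta}}{\sigma(L)}\le\bar t^{\,2\theta}\,\frac{\sigma(\bar tL)}{\sigma(L)}\lesssim\bar t^{\,2\theta+\nu}\le\bar t^{\,2\vt}.
\]
Lemmas \ref{lem:one} and \ref{lem:two} thus give $U^1_{0,t}\prec_t\se_\vt(t)$ and $U^2_{0,t}-m_2(t)P_t\prec_t\se_{2\vt}(t)$, uniformly in $L$. Lemma \ref{lem:step} gives $|m_2(t)|\lesssim\se_{2\vt}(t)$. Since $\theta_*<n\vt<1$ for $3\le n\le N$, it then gives $U^n_{0,t}\prec_t\se_{n\vt}(t)$ for all $n\le N$.

By Lemma \ref{lem:kolm}, the variable $B=1+\max_{n\le N}\nn{U^n}_n$ has all moments bounded uniformly in $L$. On the other hand, by Lemma \ref{lem:two}, the variance of $U^2_{0,1}\1(0)$ is bounded below for large $L$.

\smallskip\noindent\emph{Step 2: choice of the scale.} Fix a small $g>0$. The constants below depend neither on $g$ nor on $n$. For large $n$, define $L$ and $\tau=\ep^2L$ by
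\[
\tau^\theta\sigma(L)^{1/2}=g .
\]
This is possible because the left side is continuous and increasing in $L$, from $\ep^{2\theta}$ to infinity. As $n\to\infty$ we have $L\to\infty$, hence $\sigma(L)\to\infty$ and $\tau\to0$. The potential $\tau^\theta\tilde V$ in \eqref{resc} has the law of $gV$, and we identify the two.

\smallskip\noindent\emph{Step 3: two barriers.} Let $R=12\log(1/g)$ and $\mathcal Q=[0,1]\times\{|x|\le R\}$. Let $\chi:\R^d\to[0,1]$ be continuous, equal to $0$ for $|x|\le R/2$ and to $1$ for $|x|\ge3R/4$. Set $w_1=U_{0,t}\1$ and $w_2=U_{0,t}\chi$. These are nonnegative solutions of
\begin{equation}\label{geq}
\cl w=(gV-c(g))\,w .
\end{equation}
Suppose that $B\le g^{-1/6}$, so that $gB\le g^{5/6}$. Lemma \ref{lem:ext} with $(a,a')=(0,\frac1{24})$ gives $|(U_{0,t}-P_t)f|\le Cg^{1/3}\|f\|_\infty$ on $\mathcal Q$. For small $g$ it follows that
\[
w_1\le2\ \text{ on }\mathcal Q,\qquad w_2\ge\tfrac12\ \text{ on }[0,1]\times\{|x|=R\}.
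\]
The same lemma, used also with $(a,a')=(\frac12,1)$, gives
\begin{equation}\label{w}
w_2(1,0)\le Ce^{-R/4}=Cg^3,\qquad\big|w_1(1,0)-1-gU^1_{0,1}\1(0)-g^2U^2_{0,1}\1(0)\big|\le Cg^{5/2}.
\end{equation}

\smallskip\noindent\emph{Step 4: comparison.} Fix $\eta>0$, and consider the event
\[
\mathcal E=\Big\{|v(0)|\ge\eta,\quad\sup_{\mathcal Q}|v-v(0)|\le\eta g^3,\quad B\le g^{-1/6}\Big\}.
\]
Let $\varkappa=\tau c-c(g)$, which is deterministic. On $\mathcal E$, the function $\tilde v=e^{\varkappa t}v/v(0)$ solves \eqref{geq} in $\mathcal Q$, and $|\tilde v-e^{\varkappa t}|\le g^3e^{\varkappa t}$ there. By Step 3, the inequality
\[
|\tilde v-w_1|\le g^3w_1+8(1+e^\varkappa)\,w_2
\]
holds on the bottom and on the lateral boundary of $\mathcal Q$. By the comparison principle it holds at $(1,0)$. Using \eqref{w}, we obtain $|e^\varkappa-w_1(1,0)|\le Cg^3(1+e^\varkappa)$. For small $g$ this forces $e^\varkappa\le3$. So on $\mathcal E$,
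\[
\big|1-e^\varkappa+gU^1_{0,1}\1(0)+g^2U^2_{0,1}\1(0)\big|\le Cg^{5/2}.
\]
The expression inside the absolute value has degree at most two. By Step 1, its second chaos component has $L^2$ norm $\gtrsim g^2$ for large $n$. Hence \eqref{cw} gives $\PP(\mathcal E)\le Cg^{1/4}$.

Since $\PP(B>g^{-1/6})\le Cg$, we deduce from \eqref{flat} that
\[
\limsup_{n\to\infty}\PP\big(|u_n(z_0)|\ge\eta\big)\le Cg^{1/4}.
\]
Letting $g\to0$ completes the proof. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:series}}\label{app:series}

Write $n=(n_0,n')$, with $n_0=0$ if $H_0=1$. For $0\le\delta\le\frac12$,
\[
\mu_\delta(Q_n)\asymp(1+|n'|)^2\langle n\rangle^{2\delta-4}\prod_{i=0}^d(1+|n_i|)^{1-2H_i}.
\]
Let $\mathcal A_R=\{n'\in\Z^d:R\le1+|n'|_\infty<2R\}$. Splitting according to which coordinate is largest, we get
\[
\sum_{n'\in\mathcal A_R}\prod_{i=1}^d(1+|n_i|)^{2-4H_i}\asymp\sum_{j=1}^dR^{3-4H_j}\prod_{1\le i\le d,\ i\ne j}\phi_i(R).
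\]
In the time direction,
\[
\sum_{n_0}(R^2+|n_0|)^{2\delta-4}(1+|n_0|)^{2-4H_0}\asymp R^{4\delta-8}\phi_0(R^2),
\]
and the terms with $|n_0|\le R^2$ already give the lower bound. Therefore
\begin{equation}\label{shell}
\sum_{n'\in\mathcal A_R}\sum_{n_0}\mu_\delta(Q_n)^2\asymp\sum_{n'\in\mathcal A_R}\sum_{|n_0|\le R^2}\mu_\delta(Q_n)^2\asymp R^{4\delta}D(R^2)^2 .
\end{equation}
This is summable over dyadic $R$ when $\delta<-\nu$, which proves (i).

For (ii), integrate $|f_\ep|^2$ over the sets $Q_n\times Q_{-n}$ with $n'\in\mathcal A_R$, $|n_0|\le R^2$ and $4R_0\le R\le(4R_0\ep)^{-1}$. The assumed lower bound holds on these sets, so each contributes $\gtrsim\mu_0(Q_n)^2$. By \eqref{shell}, the total is $\gtrsim\sum_RD(R^2)^2$. This sum is comparable to $\sigma(\ep^{-2})^2$ for small $\ep$, because $\sigma(L)\to\infty$ and $\sigma(2L)\lesssim\sigma(L)$. \qed

\subsection{Proof of Lemma \ref{lem:bridge}}\label{app:bridge}

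By scaling we may take $t=1$. With $v=\sqrt{s(1-s)}$,
\[
G_{1,y}(k)=p_1(y)\,e^{i\xi\cdot y}\int_0^1e^{is(\lambda-\xi\cdot y)}e^{-v^2|\xi|^2/2}\,ds .
\]
Thus $\partial^\beta G_{1,y}$ is a finite sum of expressions of the same form, in which $e^{-v^2|\xi|^2/2}$ is replaced by $f(s)=q(s,y)\,v^j\,\Phi(v\xi)$. Here $q$ is a polynomial of degree at most $|\beta|$ in $y$, $j\ge0$ is an integer, and $\Phi$ is a Schwartz function.

We have $\int_0^1|f|\lesssim(1+|y|)^{|\beta|}(1+|\xi|^2)^{-1}$. Since $v$ is monotone on each half of $[0,1]$, the supremum and the total variation of $f$ are $\lesssim(1+|y|)^{|\beta|}$. An integration by parts then gives
\[
|\partial^\beta G_{1,y}(k)|\lesssim\frac{(1+|y|)^{|\beta|}\,p_1(y)}{1+|\xi|^2+|\lambda-\xi\cdot y|}.
\]
To conclude, note that $1+\|k\|^2\lesssim(1+|y|)(1+|\xi|^2+|\lambda-\xi\cdot y|)$ and $(1+|y|)^{|\beta|+1}p_1(y)\lesssim p_2(y)$. \qed

\end{document}
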